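\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\epsilon}
\newcommand{\re}{\operatorname{Re}}

\title{Reduced Boundary Conditions for Hyperbolic Relaxation Systems: Optimal Rates, Variable Coefficients and Curved Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the zero relaxation limit of linear hyperbolic systems in domains whose boundary may be characteristic for both the relaxation and the equilibrium system. For constant coefficients in a half-space, the structural stability condition and the Generalized Kreiss Condition (GKC) alone yield a well-posed reduced boundary condition, and the limit holds for all $L^2$ data. For $H^s$ data the error is $O(\e^{s/4})$, $0\le s\le2$, where a boundary layer and corner compatibility are needed only for $s>1$. This exponent is optimal. For variable coefficients in a smooth bounded domain, we prove under multiplicity assumptions that the frozen GKC implies stability uniformly in $\e$, and convergence. More generally, under constant rank conditions, uniform stability implies convergence even when the GKC fails.
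\end{abstract}

\noindent\textbf{Keywords:} hyperbolic relaxation, characteristic boundary, Kreiss condition, boundary layer, variable coefficients

\noindent\textbf{AMS subject classification:} 35L50, 35B25, 76N20

\section{Introduction}

Consider the relaxation system
\begin{equation}\label{sys}
\LL U:=U_t+\sum_{j=1}^dA_jU_{x_j}-\frac{QU}{\e}=0,\qquad U\in\R^n,\quad 0<\e\le1,
\end{equation}
with a boundary condition $BU=b$. Under Yong's structural stability condition \cite{Y1}, the limit as $\e\to0$ solves a smaller hyperbolic system, the equilibrium system. The problem is to find the boundary condition that the limit satisfies, and to prove convergence.

Yong \cite{Y2} introduced the GKC and derived this reduced boundary condition for non-characteristic boundaries. Zhou and Yong treated boundaries that are characteristic only for the relaxation system (type I, \cite{ZY1}) or only for the equilibrium system (type II, \cite{ZY2}). Theorems 4.5 and 5.3 of \cite{ZY2} show that the reduced condition satisfies the Uniform Kreiss Condition (UKC), and that a three-scale expansion has error $O(\e^{1/2})$. They assume the Onsager relation, that is, symmetry of $Q$. The error estimate also assumes compatible data in equilibrium and regularity of the terms of the expansion. The most general derivation known to us is \cite{ZY3}. It allows both systems to be characteristic, under the Onsager relation and the Shizuta--Kawashima-like condition $\ker A_1\cap\ker Q=\{0\}$. Both \cite{ZY2} and \cite{ZY3} concern constant coefficients in a half-space.

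We improve these results in two stages. In the half-space, we remove all the additional assumptions just listed and find the optimal convergence rates (Theorems \ref{reduced}, \ref{rates} and \ref{sharp}). We then pass to variable coefficients and curved boundaries, where the Fourier--Laplace transform no longer solves the problem. Under Assumption \ref{mult}, the GKC at each boundary point gives an estimate uniform in $\e$, and the relaxation limit holds for all $L^2$ data (Theorems \ref{stable} and \ref{conv}). Nonlinear systems are not treated, and rates are proved only in the half-space.

We point out three consequences. (1) The reduced condition inherits the Kreiss constant of the original one. (2) The order $\e^{1/2}$ holds for compatible $H^2$ data, but in general for no $H^s$ with $s<2$, even for systems of type II. (3) The reduced condition is also valid for homogeneous maximal dissipative boundary conditions, which need not satisfy the GKC.

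Several ideas come from earlier work. Xin and Xu \cite{XX} studied stiff well-posedness and convergence for the Jin--Xin model, and Klar and Zhou \cite{KZ} recently obtained error estimates for one-dimensional kinetic models with dissipative boundary conditions. The three-scale expansion is from \cite{XX,ZY2,ZY3}, and the comparison with a dissipative problem is from \cite{GKO,ZY2}. Counting layers by the signature of the flux is familiar in kinetic theory \cite{CGS}. Our cut-off correctors follow Kato \cite{Ka}; see also \cite{BR} for viscous limits. In place of Kreiss symmetrizers \cite{Kr,MO,MZ}, Section \ref{var} uses a compactness argument in the spirit of defect measures \cite{Ge}. Its algebraic part is related to the sign condition of \cite{RR}.

Section \ref{pre} fixes the assumptions and Section \ref{lay} analyzes the boundary layers. The reduced condition is derived in Section \ref{red} and justified in Section \ref{val}. Section \ref{var} treats variable coefficients.

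\section{Preliminaries}\label{pre}

Until Section \ref{var} the coefficients are constant, $\Omega=\{x_1>0\}$ and $\hat x=(x_2,\dots,x_d)$. We consider
\begin{equation}\label{ibvp}
\LL U=0,\qquad BU|_{x_1=0}=b,\qquad U|_{t=0}=U_0=(u_0,v_0).
\end{equation}
After a linear change of unknown (see \cite[Section 2]{ZY2}), the structural stability condition reads
\begin{equation}\label{ssc}
A_j=A_j^*,\qquad Q=\operatorname{diag}(0,S),\qquad S+S^*<0,
\end{equation}
where $S$ is $r\times r$. We do not assume $S=S^*$. The two blocks of a vector are written $U=(u,v)$ or $F=(F^I,F^{II})$, and $u$ is identified with $(u,0)\in\K:=\ker Q$. Also
\[
A_1=\begin{pmatrix}A_{11}&A_{12}\\A_{12}^*&A_{22}\end{pmatrix},\quad B=(B_u,B_v),\quad q(w,w')=\langle A_1w,w'\rangle,\quad q(w)=q(w,w).
\]
The upper left block of $A_j$ is $A_{j11}$, and the equilibrium operator is $\bar\LL=\partial_t+A_{11}\partial_1+\sum_{j\ge2}A_{j11}\partial_j$. Let $n^\pm$ and $n_1^\pm$ count the positive and negative eigenvalues of $A_1$ and $A_{11}$. Either matrix may be singular. As usual \cite{MO}, $B$ is a real $n^+\times n$ matrix of full rank with $\ker A_1\subset\ker B$.

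We recall a classical fact.

\begin{lemma}\label{hersh}
Let $A=A^*$ and $G+G^*>0$. The dimension of the space of exponentially decaying solutions of $AY'+GY=0$ on $\R_+$ is the number of positive eigenvalues of $A$. Every nonzero such solution has $\langle AY(0),Y(0)\rangle>0$.
\end{lemma}
\begin{proof}
Eliminating the component in $\ker A$ gives an ordinary differential system. It has no imaginary eigenvalue, since $i\kappa A+G$ is invertible for real $\kappa$. The dimension is therefore unchanged when $G$ is deformed to $I$. Finally, $\langle AY(0),Y(0)\rangle=2\re\int_0^\infty\langle GY,Y\rangle$.
\end{proof}

Let $E(A,G)$ be the sum of $\ker A$ and the space of these values $Y(0)$. For $\re\xi>0$, $\omega\in\R^{d-1}$ and $\eta\ge0$, set $H_\omega=\sum_{j\ge2}\omega_jA_j$, $\bar C=i\sum_{j\ge2}\omega_jA_{j11}$ and
\[
E(\xi,\omega,\eta)=E(A_1,\xi+iH_\omega-\eta Q),\qquad \bar E(\xi,\omega)=E(A_{11},\xi+\bar C).
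\]

\noindent\textbf{Generalized Kreiss Condition.} There is $C_K$ such that, for all these parameters,
\begin{equation}\label{gkc}
|A_1w|\le C_K|Bw|,\qquad w\in E(\xi,\omega,\eta).
\end{equation}
This is equivalent to the determinant condition of \cite{Y2,ZY2,ZY3}, because a bounded family of square matrices has bounded inverses exactly when its determinants stay away from zero. The UKC is the case $\eta=0$.

Solutions are sought in $C([0,T];L^2)$ with $A_1U|_{x_1=0}\in L^2$. An unlabelled norm is the $L^2$ norm in all free variables, with $t\in(0,T)$.

\begin{prop}\label{unif}
Under \eqref{ssc} and \eqref{gkc}, problem \eqref{ibvp} with right-hand side $F_1+(0,F_2)$ has a unique solution, and
\begin{multline}\label{est}
\sup_t\|U(t)\|+\e^{-1/2}\|v\|+\|A_1U|_{x_1=0}\|\\
\le C\big(\|U_0\|+\|b\|+\|F_1\|_{L^1_tL^2_x}+\e^{1/2}\|F_2\|\big)
\end{multline}
with $C$ independent of $\e$. After Fourier transformation in $\hat x$, the same holds at each $\omega$, uniformly in $\omega$.
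\end{prop}
\begin{proof}
Let $\Pi_\pm$ be the positive and negative spectral projections of $A_1$. The \emph{reference problem}, with boundary condition $\Pi_+U=g$, is maximal and strictly dissipative. It is well posed \cite{BS,Ra}, and the energy identity gives \eqref{est} with $g$ in place of $b$. We may thus assume that $U_0$, $F_1$ and $F_2$ vanish.

Let $\mathcal Rg$ be the trace of $(\Pi_++\Pi_-)U$ for the reference solution. Then $\mathcal R$ is a Fourier--Laplace multiplier whose symbol is holomorphic in $\xi$ and has range in $E(\xi,\omega,1/\e)$. By \eqref{gkc}, the square symbol of $B\mathcal R$ has a uniformly bounded inverse. By the Paley--Wiener theorem, $B\mathcal R$ has a bounded causal inverse. Take $g=(B\mathcal R)^{-1}b$.
\end{proof}

\section{Boundary layers}\label{lay}

\subsection{The layer of width $\e$}

Let $\E$ be the space of values $Y(0)$ of the exponentially decaying solutions of
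\begin{equation}\label{fast}
A_1Y'=QY.
\end{equation}
We fix such a profile for each vector of $\E$, depending linearly on the vector. Define
\[
\K_0=\ker A_{11}\times\{0\},\qquad \N=\ker A_1+\K_0+\E .
\]

\begin{lemma}\label{count}
We have $(A_1w)^I=0$ for $w\in\N$. The sum $A_1\N=A_1\K_0+A_1\E$ is direct and has dimension $n^+-n_1^+$.
\end{lemma}
\begin{proof}
Let $\M=\{w:(A_1w)^I=0\}$. This is the $q$-orthogonal space of $\K$, and $\M\cap\K=\K_0$. Along a decaying solution of \eqref{fast}, $(A_1Y)^I$ is constant and hence zero. Thus $\N\subset\M$. Moreover
\[
q(Y(0))=-2\re\int_0^\infty\langle QY,Y\rangle\ge0,
\]
and equality forces $QY=0$ and then $A_1Y=0$. Since $q(k+w)=q(w)$ for $k\in\K_0$ and $w\in\M$, the sum is direct. Also $\dim A_1\E\le p$, where $p$ is the positive index of $q$ on $\M$.

For the reverse inequality, let $\M'$ be the Euclidean complement of $\K_0$ in $\M$. On $\M'$ the form $q$ has positive index $p$, and $Q+Q^*$ is negative definite. By Lemma \ref{hersh}, the compression of \eqref{fast} to $\M'$ has a $p$-dimensional space of decaying solutions $\tilde Y$, on which $q(\tilde Y(0))$ is positive definite. The residual $A_1\tilde Y'-Q\tilde Y$ is orthogonal to $\M'$ and to $\K_0$, so it lies in $\M^\perp=A_1\K$. Write it as $A_1k(y)$, with $k(y)\in\K$ decaying exponentially. Then $Y=\tilde Y+\int_y^\infty k$ solves \eqref{fast}. As $Y-\tilde Y\in\M\cap\K$, we have $q(Y(0))=q(\tilde Y(0))$. Hence $\dim A_1\E=p$.

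Finally, write $\K=\K_1\oplus\K'\oplus(\K\cap\ker A_1)$, where $\K_1$ is the range of $A_{11}$ and $\K'\subset\K_0$. The neutral space $\K'$ has a neutral $q$-dual space $\K''$ that is $q$-orthogonal to $\K_1$. On $\K_1\oplus\K'\oplus\K''$ the form $q$ is nondegenerate, with positive index $n_1^++\dim\K'$. The $q$-orthogonal complement of this space is a complement of $\K'$ in $\M$, so it has positive index $p$. Therefore $n^+=n_1^++\dim A_1\K_0+p$.
\end{proof}

\subsection{The layer of width $\sqrt\e$}

Choose an orthogonal matrix $(P_1,P_0)$ that reduces $A_{11}$ to $\operatorname{diag}(\Lambda_1,0)$ with $\Lambda_1$ invertible. Fix $\omega$ and put
\begin{gather*}
K=A_{12}^*P_0,\qquad D=-K^*S^{-1}K,\qquad C_{kl}=P_k^*\bar CP_l,\\
Z=\partial_t+C_{00},\qquad \lambda=(1+|\omega|^2)^{1/2}.
\end{gather*}
In the variable $z=x_1/\sqrt\e$, the layer problem is
\begin{equation}\label{par}
Z\mu=D\mu_{zz},\qquad K\mu|_{z=0}=Km,\qquad \mu|_{t=0}=0.
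\end{equation}
Unlike in \cite{ZY2,ZY3}, $D$ may be singular and non-symmetric. From now on constants may depend on $T$, but not on $\omega$ or $\e$.

\begin{lemma}\label{parlem}
Let $m\in H^1(0,T)$ with $Km(0)=0$, and set $[m]=|m(0)|+\|Zm\|$. Then \eqref{par} has a unique solution with $\mu\in H^1_tL^2_z$ and $K\mu\in L^2_tH^2_z$. It satisfies
\[
\sup_t\|e^z\mu(t)\|\le C[m],\qquad \|e^z\mu_t\|+\|K\mu\|_{L^2_tH^2_z}\le C\lambda[m].
\]
Adding a source $f$ to the equation changes $\mu$ by at most $C\|f\|$ in $L^\infty_tL^2_z$.
\end{lemma}
\begin{proof}
Write $\mu=e^{-2z}m+e^{-z}\phi$. Then
\[
Z\phi+\mathcal A\phi=e^{-z}(4Dm-Zm),\qquad \phi(0)=-e^{-z}m(0),
\]
where $\mathcal A=-D(\partial_z-1)^2$. By \eqref{ssc}, the form $\int\langle D(\phi'-\phi),\psi'+\psi\rangle$ is closed and sectorial on $\{\phi\in L^2:K\phi\in H_0^1\}$. So $-\mathcal A$, with domain $\{K\phi\in H^2\cap H^1_0\}$, generates an analytic semigroup. Note that $K\phi(0)=0$.

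Since $C_{00}$ is skew-Hermitian, $\sup|m|\le C[m]$, and the energy estimate gives $\sup_t\|\phi\|\le C[m]$. Generators of analytic semigroups on Hilbert spaces have maximal $L^2$ regularity \cite{dS}. Treating $C_{00}\phi$ as a source, we get $\|\phi_t\|+\|\mathcal A\phi\|\le C\lambda[m]$. Uniqueness and the last assertion follow from the unweighted energy estimate.
\end{proof}

\section{Reduced boundary conditions}\label{red}

\begin{theorem}\label{reduced}
Assume \eqref{ssc} and \eqref{gkc}. Then, for $\re\xi>0$,
\begin{equation}\label{lim}
|A_1w|\le C_K|Bw|,\qquad w\in\bar E(\xi,\omega)+\N.
\end{equation}
There is a real $n_1^+\times n^+$ matrix $B_o$ with orthonormal rows and kernel $B\N$. The reduced problem
\begin{equation}\label{rbc}
\bar\LL\bar u=0,\qquad B_oB_u\bar u|_{x_1=0}=B_ob,\qquad \bar u|_{t=0}=u_0
\end{equation}
satisfies $B_oB_uP_0=0$ and the UKC with the same constant:
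\[
|A_{11}\bar w|\le C_K|B_oB_u\bar w|,\qquad \bar w\in\bar E(\xi,\omega).
\]
\end{theorem}
\begin{proof}
Fix $\xi,\omega$ and let $\eta\to\infty$. Modulo $\ker A_1$, any $w$ in \eqref{lim} is the value at $x=0$ of
\[
U(x)=\bar Y(x)+e^{-\sqrt\eta\,x}k+Y(\eta x).
\]
Here $\bar Y$ is a decaying solution of $A_{11}\bar Y'+(\xi+\bar C)\bar Y=0$, $k\in\K_0$, and $Y$ is a decaying solution of \eqref{fast}. The residual $F=A_1U'+(\xi+iH_\omega-\eta Q)U$ satisfies $\|F^I\|=O(\eta^{-1/4})$ and $\|F^{II}\|=O(\eta^{1/4})$.

By Lemma \ref{hersh}, we can subtract from $U$ an exact decaying solution so that the difference $V$ has $\Pi_+V(0)=0$. The energy identity gives
\[
c\big(|A_1V(0)|^2+\|V\|^2+\eta\|V^{II}\|^2\big)\le\re\int_0^\infty\langle F,V\rangle .
\]
Hence $|A_1V(0)|\le C(\|F^I\|+\eta^{-1/2}\|F^{II}\|)\to0$. Thus $w$ is a limit of vectors in $E(\xi,\omega,\eta)$, which proves \eqref{lim}.

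By \eqref{lim} and Lemma \ref{count}, $\dim B\N=n^+-n_1^+$. This space is invariant under conjugation, so $B_o$ exists. The inclusion $\K_0\subset\N$ gives $B_oB_uP_0=0$. Given $\bar w\in\bar E(\xi,\omega)$, choose $w'\in\N$ minimizing $|B(\bar w+w')|$. Since $(A_1w')^I=0$,
\[
|A_{11}\bar w|\le|A_1(\bar w+w')|\le C_K|B(\bar w+w')|=C_K|B_oB_u\bar w|.\qedhere
\]
\end{proof}

In particular, Proposition \ref{unif} with $r=0$ applies to \eqref{rbc}.

\section{Validity}\label{val}

Let $U^\e$ solve \eqref{ibvp}, let $\bar u$ solve \eqref{rbc}, and put $V_l=P_l^*\bar u$. By \eqref{rbc}, on the boundary we can write
\[
b-B_uP_1V_1=B_uP_0p+BY_0,\qquad p\perp\ker K,\quad Y_0\in\E,
\]
where $(p,Y_0)$ is a fixed linear function of the left side. With $m=p-V_0|_{x_1=0}$, this becomes
\begin{equation}\label{match}
B_u(\bar u|_{x_1=0}+P_0m)+BY_0=b.
\end{equation}
Let $\mu$ solve \eqref{par} with this $m$. We shall see that it is well defined in case (b) below. Set
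\begin{gather*}
W_a=U^\e-(\bar u,e^{tS/\e}v_0),\qquad W_b=W_a-\big(P_0\mu(t,x_1/\sqrt\e,\hat x),0\big),\\
N_s=\|U_0\|_{H^s(\Omega)}+\|b\|_{H^s(\R_+\times\R^{d-1})}.
\end{gather*}

\begin{theorem}\label{rates}
Assume \eqref{ssc} and \eqref{gkc}.

(a) For all $L^2$ data, $\sup_{t\le T}\|W_a(t)\|\to0$. For $0\le s\le1$, with no compatibility condition,
\[
\sup_{t\le T}\|W_a(t)\|\le C\e^{s/4}N_s .
\]

(b) If $1\le s\le2$ and $B_uu_0|_{x_1=0}=b|_{t=0}$, then
\[
\sup_{t\le T}\|W_b(t)\|\le C\e^{s/4}N_s .
\]
\end{theorem}

\subsection{Approximate solution}

We work at a fixed frequency $\omega$, with the data norm
\[
N=\|\partial_1U_0\|+\|b_t\|_{L^2(\R_+)}+\lambda\big(\|U_0\|+\|b\|_{L^2(\R_+)}\big).
\]

\begin{lemma}\label{freq}
If $B_uu_0(0)=b(0)$, then $\sup_t\|\mu(t)\|_{L^2_z}\le CN$. If also $\e\lambda^4\le1$, then $\sup_t\|W_b(t)\|\le C\e^{1/2}\lambda N$.
\end{lemma}
\begin{proof}
\textbf{Step 1: regularity.} Let $\dot u$ solve \eqref{rbc} with data $(-A_{11}u_0'-\bar Cu_0,\,b_t)$. By compatibility, $u_0+\int_0^t\dot u$ solves \eqref{rbc}, so $\dot u=\bar u_t$. Proposition \ref{unif} now bounds $\bar u_t$, $\lambda\bar u$ and the traces of $\partial_tV_1$, $\lambda V_1$ by $CN$. The equations
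\[
\Lambda_1\partial_1V_1=-P_1^*(\bar u_t+\bar C\bar u),\qquad ZV_0=-C_{01}V_1
\]
give $\|\partial_1V_1\|\le CN$ and then
\[
\|\partial_1\bar u\|\le C\lambda N,\qquad [m]+\|\partial_tY_0\|+\lambda\|Y_0\|\le CN .
\]
At $t=0$, \eqref{match} gives $B_uP_0m+BY_0=0$. Since $A_1(P_0m,0)=(0,Km)$, \eqref{lim} and Lemma \ref{count} imply $Km(0)=0$. So Lemma \ref{parlem} applies and proves the first assertion.

\textbf{Step 2: the corrector.} Extend $\mu$ by zero to $t<0$, and let $\tilde\mu(t)$ be its average over $(t-\sqrt\e,t)$. It solves the same differential equation. Lemma \ref{parlem} and the bound $\|m_t\|\le C\lambda N$ give
\begin{gather*}
\sup_t\|\mu-\tilde\mu\|\le C\e^{1/4}\lambda N,\qquad \|K\tilde\mu|_{z=0}-Km\|\le C\e^{1/2}\lambda N,\\
\|K\tilde\mu_{tz}\|^2\le C\|K\tilde\mu_t\|\,\|K\tilde\mu_t\|_{L^2_tH^2_z}\le C\e^{-1/2}\lambda^2N^2.
\end{gather*}
Define $X=(\mu_2,\nu_2)$ by
\[
\nu_2=S^{-1}K\tilde\mu_z,\qquad \mu_2=P_1\Lambda_1^{-1}P_1^*\Big(\bar CP_0\int_z^\infty\tilde\mu-A_{12}\nu_2\Big).
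\]
Multiplication by $P_0^*$ and $P_1^*$ shows that
\begin{equation}\label{cancel}
(\partial_t+\bar C)P_0\tilde\mu+(A_1X_z)^I=0.
\end{equation}
Using $\|\int_z^\infty f\|\le\|e^zf\|$ and $\lambda\le\e^{-1/4}$, we obtain
\[
\|X\|+\|X_z\|+\|X|_{z=0}\|\le C\lambda N,\qquad \|X_t\|+\lambda\|X\|\le C\e^{-1/4}\lambda N .
\]

\textbf{Step 3: the residual.} Let $Y(t,\cdot)$ be the profile \eqref{fast} with value $Y_0(t)$ at zero, and set
\[
U_\e=(\bar u,0)+(0,e^{tS/\e}v_0)+Y(t,x_1/\e)+\big[(P_0\tilde\mu,0)+\sqrt\e X\big](t,x_1/\sqrt\e).
\]
We apply $\LL$ to the four terms and use the notation of \eqref{est}. The first gives $F_2$ of norm $O(\lambda N)$. The second and third give $F_1$ of norms $O(\e N)$ and $O(\e^{1/2}N)$. By \eqref{cancel} and the choice of $\nu_2$, the fourth gives
\[
F_1=\sqrt\e\,(X_t+iH_\omega X),\qquad |F_2|\le C(|X_z|+\lambda|\tilde\mu|).
\]
Passing from $z$ to $x_1$ multiplies norms by $\e^{1/4}$. So every contribution to the right side of \eqref{est} is $O(\e^{1/2}\lambda N)$. By \eqref{match} and Step 2, the same bound holds for $BU_\e|_{x_1=0}-b$, for $U_\e|_{t=0}-U_0$, and for the difference between $U^\e-U_\e$ and $W_b$ in $L^\infty_tL^2_x$. Proposition \ref{unif} completes the proof.
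\end{proof}

\subsection{Error estimate}

\begin{proof}[Proof of Theorem \ref{rates}]
If $\e\lambda^4>1$, Proposition \ref{unif} gives $\sup_t\|W_a\|\le CN/\lambda\le C\e^{1/4}N$. For compatible data, the layer has norm at most $C\e^{1/4}N$. With Lemma \ref{freq} we get, for compatible data and all $\omega$,
\[
\sup_t\|W_b\|\le C\e^{1/4}\min(1,\e^{1/4}\lambda)N\le C\e^{s/4}\lambda^{s-1}N,\qquad 1\le s\le2 .
\]
Squaring and integrating in $\omega$ proves (b).

For (a), it suffices to prove $\sup_t\|W_a\|\le C\e^{1/4}N$ for arbitrary data. This gives $s=1$. Proposition \ref{unif} gives $s=0$, and interpolation and density give the rest. The bound is already known for compatible data and for $\e\lambda^4>1$. Let $\beta=b(0)-B_uu_0(0)$, so that $\lambda^{1/2}|\beta|\le CN$. By linearity, it remains to treat $U_0=0$, $b=\beta e^{-\lambda t}$ with $\e\lambda^4\le1$.

Put $\Lambda=\e^{-1/2}\lambda^{-1}\ge\lambda$, and replace $b$ by the compatible datum $\beta(e^{-\lambda t}-e^{-\Lambda t})$. This changes $W_a$ by at most $C|\beta|\Lambda^{-1/2}$. For the new datum, Lemma \ref{freq} bounds $W_b$ by $C\e^{1/2}\lambda\Lambda^{1/2}|\beta|$. Both quantities equal $C\e^{1/4}\lambda^{1/2}|\beta|$. So we only need to show that its layer satisfies $\sup_t\|\mu\|\le C\lambda^{1/2}|\beta|$.

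By the UKC, the Laplace transform of $p$ satisfies $|\hat p|\le C|\beta|/|\xi+\lambda|$ on $\re\xi=1$. On $(\ker K)^\perp$ we have $D+D^*>0$. Define $\hat\mu^0=\exp(-z\sqrt\xi D^{-1/2})\hat p$. Then $\mu^0_t=D\mu^0_{zz}$, $\mu^0|_{z=0}=p$ and $\|\hat\mu^0\|_{L^2_z}\le C|\xi|^{-1/4}|\hat p|$. The inversion and Plancherel formulas give
\[
\sup_t\|\mu^0\|\le C|\beta|,\qquad \|\mu^0\|\le C\lambda^{-1/2}|\beta| .
\]
The difference $\mu-\mu^0$ solves \eqref{par} with source $-C_{00}\mu^0$ and boundary datum $-V_0|_{x_1=0}$. Since $ZV_0=-C_{01}V_1$, we have $[V_0|_{x_1=0}]\le C\lambda^{1/2}|\beta|$. Lemma \ref{parlem} gives the required bound.
\end{proof}

\subsection{Optimality}

Consider, for $d=2$,
\begin{equation}\label{ex}
\begin{gathered}
\partial_tu_1+\partial_1u_1+\partial_2u_2=0,\quad \partial_tu_2+\partial_1v+\partial_2u_1=0,\quad \partial_tv+\partial_1u_2=-v/\e,\\
u_1=b_1,\quad u_2+v=0\quad\text{at }x_1=0 .
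\end{gathered}
\end{equation}
Here $A_1$ is invertible, $A_{11}=\operatorname{diag}(1,0)$ and $S=-1$. The incoming variables are prescribed, so the GKC holds. Thus \eqref{ex} belongs to the class studied in \cite{ZY2}. The reduced condition is $\bar u_1=b_1$, and the layer solves $\mu_t=\mu_{zz}$ with $m=-\bar u_2|_{x_1=0}$.

\begin{theorem}\label{sharp}
For \eqref{ex} and small $\e$, the norms of the maps from $H^s$ data to the errors in Theorem \ref{rates} are at least $c\e^{s/4}$, for every $s$ in the stated ranges. There are also fixed data in $C_c^\infty$ with $\sup_t\|W_a\|\ge c\e^{1/4}$ and $\sup_t\|W_b\|\ge c\e^{1/2}$.
\end{theorem}
\begin{proof}
Take $U_0=0$ and a nonzero $\alpha\ge0$ in $C_c^\infty(0,T)$. Let $\phi_t=\phi_{zz}$, $\phi|_{t=0}=0$ and $\phi|_{z=0}=-\int_0^t\alpha$. Then $\phi\le0$, so $I(t)=\int_0^\infty\phi\,dz$ is not identically zero.

At the frequency $\omega=k\e^{-1/4}$, $1\le k\le2$, take $b_1=\alpha$. Write $(u_1,u_2,v)=(f,-i\e^{-1/4}g,-i\e^{1/4}w)(t,z)$, and similarly for $\bar u$. Then $\mu=-i\omega\phi$, $f=\bar f=\alpha$ at $z=0$, and
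\begin{gather*}
\sqrt\e f_t+f_z+kg=0,\qquad g_t+w_z=kf,\qquad \e w_t+g_z=-w,\\
\sqrt\e\bar f_t+\bar f_z+k\bar g=0,\qquad \bar g_t=k\bar f .
\end{gather*}
By \eqref{est}, $g$, $\bar g$ and $w$ are bounded in $L^2_{t,z}$. The second component of the error has $L^2_{t,x_1}$ norm $\|g-\bar g-\sigma k\phi\|$, where $\sigma=0$ for $W_a$ and $\sigma=1$ for $W_b$.

Suppose this norm tends to zero along a sequence with $\e\to0$. We may assume that $k$ converges and that $g,\bar g,w$ converge weakly. The transport equations give $f-\bar f\to-\sigma k^2\int_0^z\phi$ locally in $L^2$. So the limits satisfy
\[
\sigma k\phi_t+w_z=-\sigma k^3\int_0^z\phi,\qquad w=-g_z .
\]
If $\sigma=1$, we use test functions translated to $z=\infty$ and get $I=0$, a contradiction. If $\sigma=0$, square integrability gives $w=g=\bar g=0$. Then $\bar f\rightharpoonup\alpha$ locally, and $\bar g_t=k\bar f$ gives $\alpha=0$, again a contradiction.

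The norm is therefore bounded below, uniformly in $k$ and small $\e$. Now let the Fourier transform of $b_1$ be $\alpha(t)$ for $0\le|\omega|-\e^{-1/4}\le1$ and zero elsewhere. Then $N_s\le C\e^{-s/4}$, while the error is at least $c$.

For the last assertion take $b_1=\alpha(t)\chi(x_2)$ with $0\ne\chi\in C_c^\infty$. Then $\mu=-\chi'\phi\ne0$, and Theorem \ref{rates}(b) gives the lower bound for $W_a$. The first two components of $W_b$ satisfy
\[
\partial_tW_1+\partial_1W_1+\partial_2W_2=\chi''(x_2)\phi(t,x_1/\sqrt\e),\qquad W_1|_{x_1=0}=0 .
\]
Test with a fixed $\psi\in C_c^\infty((0,T)\times\bar\Omega)$ such that $\int I\chi''\psi|_{x_1=0}\ne0$. This gives $c\sqrt\e\le C\|W_b\|$.
\end{proof}

\section{Variable coefficients and curved boundaries}\label{var}

\subsection{Main results}

Now let $\Omega$ be a smooth bounded domain with inward normal $\nu$, and let $\Sigma=\R\times\partial\Omega$. The matrices $A_j$, $S$ and $B$ depend smoothly on $(t,x)$ and are independent of $t$ for large $|t|$. We assume \eqref{ssc}. The operator $\LL$ may also contain an $\e$-independent term of order zero with the same regularity.

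Write $A(k)=\sum k_jA_j$, and let $\bar A(k)$ be its upper left block. Freezing the coefficients at a point of $\Sigma$ gives a half-space problem with $A_1=A(\nu)$. We keep the standing assumptions on $B$ at each point, and define the GKC and $\N$ pointwise. In \eqref{rbc}, $B_o$ now denotes the orthogonal projection onto $(B\N)^\perp$.

\begin{assumption}\label{mult}
Near $\Sigma$, each of the symbols $A(k)$ and $\bar A(k)$ has eigenvalues of constant multiplicity for real $k\ne0$. Each of them is either

(N) invertible at $k=\nu$, or

(C) singular, with rank independent of $(t,x)$ and of $k\in\mathbb C^d\setminus\{0\}$.

\noindent If $A$ is of kind (C), then $\ker A(k)\cap\ker Q=\{0\}$ for real $k\ne0$.
\end{assumption}

\begin{theorem}\label{stable}
Suppose that Assumption \ref{mult} holds and that the GKC holds uniformly on $\Sigma$. Then the relaxation problem is well posed and satisfies \eqref{est}, with $C=C(T)$ independent of $\e$.
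\end{theorem}

Call the problem \emph{uniformly stable} if it is well posed for $b=0$, with
\begin{equation}\label{us}
\sup_{t\le T}\|U(t)\|\le C(T)\big(\|U_0\|+\|\LL U\|_{L^1_tL^2_x}\big)
\end{equation}
for all small $\e$.

\begin{theorem}\label{conv}
Let $U_0\in L^2$, and assume one of the following.

(a) The hypotheses of Theorem \ref{stable} hold and $b\in L^2$.

(b) The problem is uniformly stable, $b=0$, and the spaces $\ker A_1$, $\K_0$, $\K\cap\ker A_1$, $B\N$ and $B(\N+\K)$ have constant dimensions on $\Sigma$.

\noindent Then \eqref{rbc} has a unique weak solution $\bar u\in L^2$. It belongs to $C([0,T];L^2)$, and
\[
\sup_{t\le T}\big\|U^\e(t)-\big(\bar u(t),e^{tS(0,x)/\e}v_0\big)\big\|\to0 .
\]
\end{theorem}

\begin{remark}
Some structural hypothesis is needed in Theorem \ref{stable}. Even without relaxation, the UKC does not imply well-posedness for all symmetric systems with variable coefficients and variable multiplicities \cite{Me}. Theorem \ref{conv}(b) needs neither Assumption \ref{mult} nor the GKC. Its stability hypothesis holds whenever $\ker B$ is a maximal subspace on which $q\le0$ \cite{Ra}. For well-posed time-independent problems, this hypothesis is also necessary for the conclusion, by the uniform boundedness principle and Duhamel's formula.
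\end{remark}

\begin{remark}
For $d\ge2$, Grad's moment systems of any order $M\ge3$, linearized at rest, satisfy Assumption \ref{mult}. There $A(k)$ is multiplication by $k\cdot c$, followed by the Gaussian projection onto polynomials of degree at most $M$ in the velocity $c$. It exchanges even and odd polynomials. For complex $k\ne0$ it is injective in degrees less than $M$. This covers one of the two parity classes, which fixes the rank, and it covers $\ker Q$. The Euler symbol $\bar A(k)$ has rank two. Rotation invariance gives constant multiplicities.
\end{remark}

\subsection{Preparations}

In this and the next subsection, the hypotheses of Theorem \ref{stable} hold. Near a point of $\Sigma$, take the distance to the boundary as the coordinate $x_1$. Then $A_1$ and $A_{11}$ have constant rank, and $\K\cap\ker A_1=\{0\}$. The splitting at the end of the proof of Lemma \ref{count} can thus be chosen smoothly. This gives a smooth frame in which $q$ has a constant matrix and whose first $n-r$ vectors span $\K$. Put $\eta=1/\e$. In this frame, up to bounded terms of order zero,
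\begin{equation}\label{normal}
\LL+\gamma=A_1\partial_1+\mathcal G,\qquad \mathcal G=A_0(\gamma+\partial_t)+\sum_{j\ge2}A_j\partial_j-\eta Q .
\end{equation}
Here $A_1$ is constant, $A_0>0$, and \eqref{ssc} still holds. The inequalities \eqref{gkc} and \eqref{lim} persist with other constants, and eigenvalues are now taken relative to $A_0$.

Freeze these coefficients at a point of $\Sigma$. Let $G=\xi A_0+iH_\omega-\eta_0Q$, where $\re\xi\ge0$, $\eta_0\ge0$ and $(\xi,\omega,\eta_0)\neq0$. Call this triple \emph{singular} if $A$ is of kind (C) and $\xi=\eta_0=0$, and \emph{regular} otherwise. From now on $z$ is a complex variable.

In the regular case the compression of $G$ to $\ker A_1$ is invertible. Indeed, that of $H_\omega$ vanishes by constancy of the rank, and that of $Q+Q^*$ is negative definite. So each $g$ in the range of $A_1$ determines one solution of $A_1Y'+GY=0$ with $A_1Y(0)=g$. Its Laplace transform is $\rho(z)g$, where $\rho(z)=(zA_1+G)^{-1}$. Note that
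\begin{equation}\label{pos}
\re\langle\rho(z)g,g\rangle\ge(\re z)\,q(\rho(z)g).
\end{equation}

In the singular case, the eigenvalue zero of $A_0^{-1}(zA_1+iH_\omega)$ has geometric multiplicity $n^0=\dim\ker A_1$ for every $z$. It is semisimple for imaginary $z$, hence for all $z$ outside a finite set. By (C), semisimplicity at such a $z$ persists at nearby frequencies and boundary points. Therefore
\begin{equation}\label{symb}
\xi\,(zA_1+\xi A_0+iH_\omega)^{-1}
\end{equation}
extends to $\xi=0$, smoothly in all variables. In this case $\rho(z)$ denotes its value at $\xi=0$, which is rational in $z$.

Let $E_*$ be a limit of the spaces $E(A_1,G+\gamma A_0)$ along a sequence $\gamma\downarrow0$.

\begin{lemma}\label{alg}
Let $(\xi,\omega)\ne0$, and let $g_i=A_1w_i$ be finitely many vectors. Suppose that

(i) no $\rho(z)g_i$ has a pole in $\re z>0$.

\noindent In the regular case suppose also that

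(ii) no $\eta_0Q\rho(z)g_i$ has a pole on $\re z=0$;

(iii) $\re\sum_i\langle\rho(z)g_i,g_i\rangle\ge0$ for $\re z>0$.

\noindent Then every $w_i$ belongs to $E_*$.
\end{lemma}
\begin{proof}
Each vector of $E_*$, taken alone, satisfies the hypotheses. To see this, let $\hat Y$ be the Laplace transform of a decaying solution for $G+\gamma A_0$. For $\re z>0$ it is holomorphic and lies in $E(A_1,G+\gamma A_0)$, so $q(\hat Y)\ge0$. The energy identity gives $\eta_0|\hat Y^{II}|^2\le Cq(Y(0))/\re z$. Now let $\gamma\to0$, after multiplying by $\gamma$ in the singular case, and use Cauchy's theorem and \eqref{pos}.

Since $\dim A_1E_*=n^+$, it suffices to find one space of dimension at most $n^+$ that contains the vectors $g_i$ of every family satisfying the hypotheses.

\textbf{Singular case.} On the imaginary axis, $\rho(z)$ is Hermitian and nonnegative, with range $\ker(zA_1+iH_\omega)$. It is regular at infinity, where its range is $\ker A_1$. The rational function $\langle\rho(z)g_i,g_i\rangle$ has no pole in $\re z\ge0$ and is real on the imaginary axis. By reflection it has no pole at all. It vanishes at infinity, so it is zero. Hence $g_i$ is orthogonal to $\ker(\kappa A_1+H_\omega)$ for all real $\kappa$.

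This pencil has constant rank for $\kappa\in\mathbb C\cup\{\infty\}$, so its Kronecker form \cite[Ch.~XII]{Ga} has no regular part. Since the pencil is symmetric, the form consists of $n^0$ blocks of sizes $l_j\times(l_j+1)$ and their transposes. Thus $n=\sum(2l_j+1)$, and the kernels span a space of dimension $\sum(l_j+1)=(n+n^0)/2$. The real pencil joins $A_1$ to $-A_1$ with constant rank, so $n^+=(n-n^0)/2$. The orthogonal complement of the kernels is the required space.

\textbf{Regular case.} Conditions (i) and (ii) are linear in $g$. They say that the associated solution is
\begin{equation}\label{dec}
Y=Y^s+\sum_{\kappa\in\R}Y^\kappa,\qquad \eta_0QY^\kappa=0,
\end{equation}
where $Y^s$ decays and the solution $Y^\kappa$ is $e^{i\kappa x}$ times a polynomial. If $\re\xi>0$ there are no terms $Y^\kappa$, and we are done. Let $\xi=i\tau$. Then $(G+G^*)Y^\kappa=0$. So $q(Y^\kappa(x+a),\tilde Y(x))$ is independent of $x$, for every $a$ and every solution $\tilde Y$. It must vanish when $\tilde Y=Y^s$, or $\tilde Y=Y^{\kappa'}$ with $\kappa'\ne\kappa$. Consequently
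\begin{equation}\label{flux}
q(Y(0))=q(Y^s(0))+\sum_\kappa q(Y^\kappa(0)),\qquad q(Y^s(0))\ge0 .
\end{equation}
For the same reason, the principal part of $\langle\rho(z)g,g\rangle$ at $i\kappa_0$ is $\langle\rho(z)g^0,g^0\rangle$, where $g^0=A_1Y^{\kappa_0}(0)$. Its residue is $q(Y^{\kappa_0}(0))$.

Fix $\kappa_0$ for which $Y^{\kappa_0}$ can be nonzero, and put $P(\kappa)=\kappa A_1+\tau A_0+H_\omega$. The leading coefficient of $Y^{\kappa_0}$ lies in $\ker P(\kappa_0)$, so $(\kappa_0,\omega)\ne0$. Also $\det P\not\equiv0$. Otherwise $A$ would be of kind (C), with $\tau=0$ and $\eta_0>0$, and this coefficient would lie in $\ker A(\kappa_0,\omega)\cap\ker Q=\{0\}$.

Since $Y^{\kappa_0}$ also solves the equation without $Q$, constant multiplicity gives, for real $\kappa$ near $\kappa_0$,
\[
i\langle\rho(i\kappa)g^0,g^0\rangle=\langle P(\kappa)^{-1}g^0,g^0\rangle=\frac{|R(\kappa)^*g^0|^2}{e(\kappa)}+\text{an analytic function}.
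\]
Here $e(\kappa)\sim c(\kappa-\kappa_0)^j$, with $c\ne0$, is the single eigenvalue of $P(\kappa)$ that vanishes at $\kappa_0$. The columns of $R(\kappa)$ form an analytic $A_0$-orthonormal basis of its eigenspace.

By (iii), any pole of $\sum_i\langle\rho g_i,g_i\rangle$ on the imaginary axis is simple and has positive residue. Let $l$ be the smallest order of vanishing of the vectors $R(\kappa)^*g_i^0$ at $\kappa_0$. Their squared norms cannot cancel. Hence either $2l\ge j$, or $2l=j-1$ and $c>0$. So each $R^*g_i^0$ vanishes at least to an order determined by $e$ alone. This is a linear condition on $g$, and it makes the residue $q(Y^{\kappa_0}(0))$ nonnegative.

Impose these conditions for all $\kappa_0$, together with (i) and (ii). By \eqref{flux}, $q(Y(0))\ge0$ on the resulting space of vectors $g$. Its dimension is therefore at most $n^+$.
\end{proof}

\subsection{Uniform stability}

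In this subsection, norms are taken over $t\in\R$.

\begin{prop}\label{trace}
There are $\gamma_0$ and $C$, independent of $\e$, with the following property. If $\gamma\ge\gamma_0$, $U\in L^2(\R\times\Omega)$, $(\LL+\gamma)U=0$ and $A_1U|_\Sigma\in L^2$, then
\[
\|A_1U|_\Sigma\|\le C\|BU|_\Sigma\|.
\]
\end{prop}
\begin{proof}
Set
\[
\|U\|_e^2=\gamma\|U\|^2+\eta\|U^{II}\|^2,\qquad \|F\|_*^2=\gamma^{-1}\|F^I\|^2+(\gamma+\eta)^{-1}\|F^{II}\|^2 .
\]
For large $\gamma$ the energy identity, justified by tangential mollification in \eqref{normal}, gives
\begin{equation}\label{en}
c\|U\|_e^2\le\int_\Sigma q(U)+C\|(\LL+\gamma)U\|_*^2 .
\end{equation}
If the proposition fails, there is a sequence $(U,\gamma,\eta)$ with $\gamma\to\infty$ and
\begin{equation}\label{quasi}
\|A_1U|_\Sigma\|=1,\qquad \|BU|_\Sigma\|+\|(\LL+\gamma)U\|_*\to0 .
\end{equation}
By \eqref{en}, every such sequence has $\|U\|_e\le C$. We omit the index and pass to subsequences freely.

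\textbf{Step 1: localization.} Let $\delta=\gamma^{-1/2}$. Take a partition $\sum\chi_i^2=1$ of space-time, with supports of diameter at most $\delta$ and $\sum|\nabla\chi_i|^2\le C\gamma$. Then $\sum\|[\LL,\chi_i]U\|_*^2\le C/\gamma$, while $\sum\|A_1\chi_iU|_\Sigma\|^2=1$. So one of the pieces $\chi_iU$, after normalization, again satisfies \eqref{quasi}. After a translation in time if necessary, its support shrinks to a point $p_0\in\Sigma$.

We may now use \eqref{normal}, drop the bounded terms of order zero, and replace $B$ by $B(p_0)$. Let $p_1$ be a boundary point in the support. Replace each coefficient $a(p)$ by
\[
a\big(p_1+\chi((p-p_1)/\delta)(p-p_1)\big),
\]
where $\chi\in C_c^\infty$, $0\le\chi\le1$, and $\chi=1$ on a large ball. This does not affect \eqref{quasi}. The new coefficients are defined on the whole half-space and converge uniformly to their values at $p_0$. They are constant outside a ball of radius $C\delta$, and $|\partial^\alpha a|\le C_\alpha\delta^{1-|\alpha|}$ for $|\alpha|\ge1$. In particular, their Fourier transforms in $(t,\hat x)$ satisfy $\int|\zeta||\hat a(\zeta,x_1)|\,d\zeta\le C$.

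Next let $\langle\zeta\rangle=(\gamma^2+|\zeta|^2)^{1/2}$. Take a partition $\sum\phi_i(\zeta)^2=1$, with $\phi_i$ supported in $|\zeta-\zeta_i|\le\delta\langle\zeta_i\rangle$ and
\[
\Big(\sum_i|\phi_i(\zeta)-\phi_i(\zeta')|^2\Big)^{1/2}\le\frac{C|\zeta-\zeta'|}{\delta\langle\zeta'\rangle}.
\]
Young's inequality gives $\sum\|[a,\phi_i(D)]\langle D\rangle f\|^2\le C\delta^{-2}\|f\|^2$, where now $D=-i\nabla_{t,\hat x}$. Recall that $A_1$ is constant and that $Q$ acts only in the second block. It follows that
\[
\sum_i\|[\LL+\gamma,\phi_i(D)]U\|_*^2\le C(\delta\gamma)^{-2}\|U\|_e^2\to0 .
\]
Again, one normalized piece satisfies \eqref{quasi}. Call it $U$. Write $\zeta_i=(\tau_i,\omega_i)$ and $h=1/\langle\zeta_i\rangle\le1/\gamma$. We may assume
\[
h(\gamma+i\tau_i,\omega_i,\eta)\to(\xi,\omega,\eta_0),\qquad |\xi|^2+|\omega|^2=1,\quad 0\le\eta_0\le\infty .
\]
Put $g=A_1U|_{x_1=0}$. The matrices $\int gg^*$ converge to a finite sum $\sum g_ig_i^*$, where
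\begin{equation}\label{gram}
g_i=A_1w_i,\qquad Bw_i=0,\qquad \sum|g_i|^2=1 .
\end{equation}

\textbf{Step 2: averaging in the normal direction.} For $0<\ell\le h$ and $\re z>0$, define
\[
U^z(x_1)=\int_0^\infty e^{-zs}U(x_1+\ell s)\,ds,\qquad \hat U(z)=U^z(0).
\]
The function $\hat U$ is holomorphic, with values in $L^2(\R^d)$. On the frequency support of $U$, the operator $\mathcal G(x_1+\ell s)-\mathcal G(x_1)$ is the sum of an operator of norm $O(\ell s/h)$ and an operator of norm $O(\ell s\eta)$ in the second block. Hence
\[
\|(\LL+\gamma)U^z\|_*\le C_z\big(\|(\LL+\gamma)U\|_*+(\gamma^{-1}+\ell)\|U\|_e\big)\to0 .
\]
Applying \eqref{en} to $U^z$ gives the first of the following relations:
\begin{equation}\label{two}
\liminf\int q(\hat U(z))\ge0,\qquad \ell\gamma\|\hat U\|^2+\ell\eta\|\hat U^{II}\|^2\le\frac C{\re z}.
\end{equation}
The second follows from the Cauchy--Schwarz inequality. Integrating the equation against $e^{-zx_1/\ell}$ gives, locally uniformly in $z$,
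\begin{equation}\label{res}
\big(zA_1+\ell\mathcal G(0)\big)\hat U=g+\mathsf r,\qquad \|\mathsf r^I\|=o(1),\quad \|\mathsf r^{II}\|=o\big((1+\ell\eta)^{1/2}\big).
\end{equation}

\textbf{Step 3: the case $\eta_0<\infty$.} Take $\ell=h$. Suppose first that $(\xi,\omega,\eta_0)$ is regular. On the frequency support, $h\mathcal G(0)-G$ tends to zero in operator norm. So \eqref{res} gives $\hat U(z)=\rho(z)g+o(1)$, locally uniformly away from the poles of $\rho$. Cauchy's theorem for $z^j\hat U(z)$, $j\ge0$, on circles around these poles yields (i) of Lemma \ref{alg}. Conditions (ii) and (iii) follow from \eqref{two} and \eqref{pos}.

In the singular case, $h\eta Q\hat U\to0$ by \eqref{two}, so this term can be dropped from \eqref{res}. Apply the semiclassical operator with symbol \eqref{symb}, cut off near the limiting frequency, where $(\xi,\omega)$ stands for $(h(\gamma+\partial_t),hD_{\hat x})$. In the variables $(t,\hat x)/\delta$, all symbols converge with their derivatives to the frozen symbols, and the semiclassical parameter is $h/\delta\le h^{1/2}$. The composition error is therefore $O(h/\delta)\|\hat U\|$, which is $O(h^{1/2})$ by \eqref{two}. We obtain
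\[
h(\gamma+\partial_t)\hat U(z)=\rho(z)g+o(1),
\]
locally uniformly outside a finite set. The left side is holomorphic, so (i) holds again.

In both cases Lemma \ref{alg} gives $w_i\in E_*$. The inequality \eqref{gkc} passes to $E_*$, and this contradicts \eqref{gram}.

\textbf{Step 4: the case $\eta_0=\infty$.} First take $\ell=1/\eta$. Then $\ell\mathcal G(0)\to-Q$, which corresponds to the regular triple $(0,0,1)$. As in Step 3 we get (i) and (ii), and hence \eqref{dec} for the solution of \eqref{fast} associated with $g_i$. Its non-decaying part lies in $\K$ and has derivative in $\K\cap\ker A_1=\{0\}$. So this part is a constant $\bar w_i\in\K$. Therefore
\[
w_i\in\bar w_i+\N,\qquad g_i^I=A_{11}\bar w_i .
\]

Now take $\ell=h$. By \eqref{two}, $\hat U^{II}\to0$. The first block of \eqref{res} is then the same relation for the equilibrium system, with unknown $\hat U^I$ and datum $g^I$. In the regular case $\hat U^I$ is bounded, so \eqref{two} also gives $\liminf\int\langle A_{11}\hat U^I,\hat U^I\rangle\ge0$. The argument of Step 3, applied to $\bar A$ with no relaxation term, shows that $\bar w_i$ is a limit of vectors in $\bar E(\xi+\gamma',\omega)$ along a sequence $\gamma'\downarrow0$. By \eqref{lim}, $|A_1w_i|\le C|Bw_i|=0$. This contradicts \eqref{gram}.
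\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
The reference problem is well posed \cite{Ra} and satisfies \eqref{est} by the energy identity. As in Proposition \ref{unif}, it suffices to find a bounded causal inverse of $B\mathcal R$. By Proposition \ref{trace}, the operators $\mathcal B_\gamma=e^{-\gamma t}B\mathcal Re^{\gamma t}$ are uniformly bounded below on $L^2(\Sigma)$.

To prove surjectivity, consider the time-reversed adjoint system, which also satisfies Assumption \ref{mult}. Write $A_1V=B^*\varphi+B^\dagger V$ with $B^\dagger V\in\ker B$. If $V$ is the initial value of a decaying solution of the frozen adjoint equation, then $q(w,V)=0$ for all $w\in E(\xi,\omega,\eta)$. By the GKC we can choose such a $w$ with $Bw=\varphi$ and $|w|\le C|\varphi|$. This gives $|\varphi|\le C|B^\dagger V|$. Thus $B^\dagger$ satisfies the GKC, and Proposition \ref{trace} applies to the adjoint problem.

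Let $\varphi$ be orthogonal to the range of $\mathcal B_\gamma$. Solve the adjoint reference problem $(\LL^*+\gamma)V=0$ with $\Pi_-(A_1V-B^*\varphi)=0$. By Green's formula, $A_1V-B^*\varphi$ is orthogonal to the traces of all solutions of $(\LL+\gamma)U=0$. Their $\Pi_+$ components are arbitrary, so $A_1V=B^*\varphi$. Hence $B^\dagger V=0$, and Proposition \ref{trace} gives $\varphi=0$.

Finally, $\mathcal B_\gamma$ is holomorphic for complex $\gamma$ with large real part, and changing $\operatorname{Im}\gamma$ is a unitary conjugation. For compactly supported $b$ and $\varphi$, the function $(\mathcal B_\gamma^{-1}e^{-\gamma t}b,e^{\bar\gamma t}\varphi)$ is holomorphic and independent of $\operatorname{Im}\gamma$, hence constant. If the support of $\varphi$ precedes that of $b$ in time, this function tends to zero as $\gamma\to+\infty$. So the inverse is causal.
\end{proof}

\subsection{Convergence}

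We use the identity of weak and strong solutions \cite{Ra} in the following form. Consider a symmetric hyperbolic operator whose boundary matrix has constant rank on the boundary, and a smooth bundle of boundary spaces containing its kernel. Every $L^2$ weak solution with $L^2$ source and initial value is an $L^2$ limit of $C^1$ functions satisfying the boundary condition, whose sources converge in $L^1_tL^2_x$ and whose initial values converge in $L^2$.

\begin{proof}[Proof of Theorem \ref{conv}]
The rank conditions of (b) also hold in case (a), by Assumption \ref{mult} and Theorem \ref{reduced}. By the construction in Lemma \ref{count}, $\N$ is a smooth bundle and the layer profiles can be chosen smoothly. By stability and density, it suffices to treat $U_0\in C_c^\infty(\Omega)$ and $b\in C_c^\infty(\R_+\times\partial\Omega)$. Let $\theta$ be a cut-off with small support, equal to one near zero.

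\textbf{Step 1: weak limits.} By the equation, any weak limit of $U^\e$ has the form $(\bar u,0)$, with $\bar\LL\bar u=0$ and $\bar u|_{t=0}=u_0$. Define $\E^\dagger$ like $\E$, using the equation $-A_1V'=Q^*V$. The product $q(Y,V)$ of a direct and an adjoint profile is constant, hence zero. So $A_1(\K+\E^\dagger)\subset\N^\perp$. By Lemma \ref{count} for the system and its adjoint, both spaces have dimension $n^-+n_1^+$. They are therefore equal.

Let $\varphi$ be a smooth section of $(B\N)^\perp$ supported in $0<t<T$. We can write $B^*\varphi=A_1(\psi+V(0))$ on $\Sigma$, with a smooth function $\psi$ valued in $\K$ and a smooth adjoint profile $V$. Test the equation against $\Psi=\psi+\theta(x_1)V(x_1/\e)$. Since $\|\LL^*(\Psi-\psi)\|=O(\sqrt\e)$, we get
\[
(b,\varphi)_\Sigma=(U^\e,\LL^*\Psi)\to(\bar u,\bar\LL^*\psi)=(A_{11}\bar u,\psi)_\Sigma=(B_oB_u\bar u,\varphi)_\Sigma .
\]
The last equality uses $A_{11}\psi=B_u^*\varphi$. Thus $\bar u$ is a weak solution of \eqref{rbc}.

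\textbf{Step 2: strong convergence.} Let $\bar u$ be any weak solution of \eqref{rbc}. Subtract a smooth lifting of the boundary data and apply the result quoted above. We obtain $\bar u_j\in C^1$ satisfying the reduced boundary condition, with $\bar u_j\to\bar u$ in $L^2$ and
\[
r_j:=\|\bar u_j(0)-u_0\|+\|\bar\LL\bar u_j\|_{L^1_tL^2_x}\to0 .
\]
On $\Sigma$, write $b-B_u\bar u_j=B_uk+BY(0)$, where $k\in\K_0$ and the profile $Y$ are of class $C^1$. Extend them constantly along normals, and put $u_\delta=\bar u_j+\theta(x_1/\delta)k$. Since $A_{11}k=O(x_1)$, the function $\bar\LL(u_\delta-\bar u_j)$ is bounded uniformly in $\delta$ and supported in a strip of width $O(\delta)$.

Choose $f\in C_c^\infty((0,T)\times\Omega)$ within $L^2$ distance $\delta$ of $(\LL(u_\delta,0))^{II}$, which does not depend on $\e$. The function
\[
U_\e=\big(u_\delta,\ \e S^{-1}f+e^{tS(0,x)/\e}v_0\big)+\theta(x_1)Y(x_1/\e)
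\]
satisfies $BU_\e=b$ exactly, and
\[
\limsup_{\e\to0}\big(\|U_\e(0)-U_0\|+\|\LL U_\e\|_{L^1_tL^2_x}\big)\le r_j+C_j\delta^{1/2}.
\]
Apply \eqref{us} to $U^\e-U_\e$ and let $\delta\to0$. This gives
\[
\limsup_{\e\to0}\ \sup_t\big\|U^\e-(\bar u_j,e^{tS(0,x)/\e}v_0)\big\|\le Cr_j .
\]
Hence $\bar u_j$ is a Cauchy sequence in $C([0,T];L^2)$, and the whole family $U^\e$ converges as claimed. Since $\bar u$ was an arbitrary weak solution, it is unique.
\end{proof}

\end{document}
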